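\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ee}{\mathsf{e}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Real eigenvalues of elliptic random matrices]{Sharp asymptotics and full-range large deviations for real eigenvalues of elliptic random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

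\begin{abstract}
Let $p_{N,k}^{(\tau)}$ be the probability that an $N\times N$ real elliptic Ginibre matrix has exactly $k$ real eigenvalues. We express these probabilities through a thinned Laguerre unitary ensemble and determine their large deviation behaviour for all $0\le k\le N$ and both parities of $N$. At weak non-Hermiticity, $\tau=1-\alpha^2/N$, we find $p_{N,k}^{(\tau)}$ up to a factor $1+o(1)$ for every $k$. In particular, the upper bound of Byun, Molag and Simm is an equality, as they conjectured. For fixed $\tau$ and $k=o(N^{1/4})$ we prove
\[
p_{N,k}^{(\tau)}\sim\frac1{k!}\Big(2N\frac{1+\tau}{1-\tau}\Big)^{k/2}\exp\Big(-\sqrt{\frac{1+\tau}{1-\tau}}\,\frac{\zeta(3/2)}{\sqrt{2\pi}}\sqrt N+\mathcal C\Big)
\]
with an explicit constant $\mathcal C\approx0.0627$. We also prove a cubic law for $\sqrt N\ll k\ll N$, and we evaluate the rate function for $k\sim\gamma N$ in terms of a theta function.
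\end{abstract}

\maketitle

\section{Introduction and main results}

A real random matrix can have eigenvalues exactly on the real axis with positive probability. The basic example is the real Ginibre ensemble (GinOE) of matrices with independent standard Gaussian entries \cite{Gin}. It is the case $\tau=0$ of the real elliptic Ginibre ensemble (eGinOE), whose density on $\R^{N\times N}$ is proportional to
\[
\exp\Big(-\frac{\Tr(XX^T-\tau X^2)}{2(1-\tau^2)}\Big),\qquad -1<\tau<1 .
\]
Let $\mathcal N_N$ be the number of real eigenvalues, and let $p_{N,k}=p^{(\tau)}_{N,k}$ be the probability that $\mathcal N_N=k$. We always take $k\equiv N \pmod 2$ and write
\[
\kappa=\frac{1-\tau}{1+\tau},\qquad N=2n+\epsilon,\qquad k=2m+\epsilon,\qquad \epsilon\in\{0,1\}.
\]
Two regimes are of particular interest. At \emph{strong non-Hermiticity} $\tau$ is fixed and $\E\mathcal N_N\sim\sqrt{2N/(\pi\kappa)}$. At \emph{weak non-Hermiticity} $\tau=1-\alpha^2/N$ with $\alpha>0$ fixed, and $\E\mathcal N_N$ is of order $N$.

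For even $N$, fixed $\tau$ and $k=o(\sqrt N/\log N)$, Byun, Molag and Simm \cite{BMS} proved
\begin{equation}\label{BMSstrong}
\lim_{N\to\infty}\frac{\log p_{N,k}}{\sqrt N}=-\frac{\zeta(3/2)}{\sqrt{2\pi\kappa}} .
\end{equation}
The case $\tau=0$ is due to Kanzieper, Poplavskyi, Timm, Tribe and Zaboronski \cite{KPTTZ}. At weak non-Hermiticity, for even $N$ and $k=o(N/\log N)$, it was shown in \cite{BMS} that
\begin{equation}\label{BMSweak}
\limsup_{N\to\infty}\frac{\log p_{N,k}}{N}\le-d(\alpha),\qquad d(\alpha):=-\frac2\pi\int_0^1\log\big(1-e^{-\alpha^2s^2}\big)\sqrt{1-s^2}\,ds,
\end{equation}
and equality was conjectured.

Forrester \cite{Fo24} then proved a local central limit theorem. Byun, Jalowy, Lee and Schehr \cite{BJLS} found the leading order of $\log p_{N,k}$ for even $N$ when $k/\sqrt N\to x\in(0,\infty)$ in the strong regime, and when $k/N\to x\in(0,1)$ in the weak regime. They leave open the conjecture on \eqref{BMSweak} and the case of odd $N$, and they treat $\sqrt N\ll k\ll N$ only heuristically. For $\tau=0$ and $k\sim\gamma N$, the limit of $N^{-2}\log p_{N,k}$ was characterised in \cite{MPTW} by a planar variational problem, for which \cite{BJLS} notes that no closed form is available. The range $k=N-O(1)$ was treated in \cite{ABL}. This paper resolves the four questions just mentioned.

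In what follows $N\to\infty$, and $k$ and $\tau$ may depend on $N$. We assume throughout that $\tau$ stays bounded away from $-1$, that is, $\kappa\le\kappa_0$ for a fixed $\kappa_0$. The letters $c,C$ denote positive constants that depend only on fixed parameters.

\subsection{Main results on exact asymptotics}

For a smooth function $g$ on $[0,E]$, put
\[
Q_E(g)=\frac18\sum_{l\ge1}l\,g_l^2,\qquad g_l=\frac2\pi\int_0^\pi g\Big(E\sin^2\frac\theta2\Big)\cos(l\theta)\,d\theta .
\]
We also set
\[
h(s)=\log\frac{1-e^{-s}}{s},\qquad
\mathcal C=\log2+\frac1{4\pi}\sum_{l\ge1}\frac1l\Big(\sum_{j=1}^{l-1}\frac1{\sqrt{j(l-j)}}-\pi\Big).
\]

\begin{thm}[\textbf{Few real eigenvalues}]\label{thm:few}
Let $k=o(N^{1/4})$ and $A=(2N+1)\kappa$. Then
\begin{equation}\label{few}
p_{N,k}\sim\frac{2}{A^{1/4}\,k!}\Big(\frac{2N}\kappa\Big)^{k/2}\exp\Big(-\big(N+\tfrac12\big)\,d(\sqrt A)+Q_A(h)\Big).
\end{equation}
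In particular, for fixed $\tau\in(-1,1)$,
\begin{equation}\label{fewstrong}
p_{N,k}\sim\frac1{k!}\Big(\frac{2N}{\kappa}\Big)^{k/2}\exp\Big(-\zeta(3/2)\sqrt{\frac N{2\pi\kappa}}+\mathcal C\Big),
\end{equation}
and for $\tau=1-\alpha^2/N$,
\begin{equation}\label{fewweak}
p_{N,k}\sim\frac{2}{\sqrt\alpha\,k!}\Big(\frac{2N}\alpha\Big)^{k}\exp\Big(-\big(N+\tfrac12\big)d(\alpha)-\frac{\alpha(1+\alpha^2)}4d'(\alpha)+Q_{\alpha^2}(h)\Big).
\end{equation}
\end{thm}

The number $\mathcal C\approx0.0627$ is the constant of the Derrida--Zeitak formula for a large gap between real eigenvalues in the bulk; see \cite{DZ,Fo15} and the constant $C_b$ in \cite{FTZ}. It was observed numerically in \cite{KPTTZ}, and left unexplained there, that the constant term of $\log p^{(0)}_{N,0}$ is very close to it. By \eqref{fewstrong} the two are equal.

For larger $k$ we need the measure and the functions
\[
d\sigma_E(t)=\frac1{2\pi}\sqrt{\frac{E-t}t}\,\mathbf 1_{[0,E]}\,dt,\qquad f_u(t)=\log\big(1+(e^u-1)e^{-\kappa t}\big),\qquad \Psi_E(u)=\int f_u\,d\sigma_E .
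\]
The measure $\sigma_E$ has mass $E/4$, and $\Psi_E'$ increases from $0$ to $E/4$.

\begin{thm}[\textbf{Exact asymptotics at the saddle point}]\label{thm:saddle}
Let $E=2N-1$ and $0<k<N$, and define $u$ by $\Psi_E'(u)=k/2$. If $u=O(\log N)$ and $\Psi_E''(u)\ge N^{1/6}$, then
\[
p_{N,k}\sim\frac1{\sqrt{2\pi\Psi_E''(u)}}\exp\Big(\Psi_E(u)-\frac{2k-1}4\,u+Q_E(f_u)\Big).
\]
The two hypotheses hold for $N^{1/5}\le k=O(\sqrt{N\log N})$ at strong non-Hermiticity, and for $N^{1/5}\le k\le N-N^{1/5}$ at weak non-Hermiticity.
\end{thm}

\subsection{Main results on large deviations}

The next estimate holds for every $k$ and does not distinguish between regimes.

\begin{thm}[\textbf{Uniform large deviation estimate}]\label{thm:all}
Fix $B>0$ and suppose that $\kappa\ge N^{-B}$. Uniformly for $0\le k\le N$,
\[
\log p_{N,k}=-J_N(k)+O\Big(\log^2N+\frac{\kappa^2k^4}{N^2}\Big),\qquad J_N(k):=\sup_{u\in\R}\Big\{\frac{ku}2-\Psi_{2N}(u)\Big\}.
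\]
\end{thm}

\begin{cor}\label{cor}
\textup{(i)} For $\tau=1-\alpha^2/N$ we have $\log p_{N,k}=-N\Phi_\alpha(k/N)+O(\log^2N)$ uniformly for $0\le k\le N$, where
\[
\Phi_\alpha(x)=\sup_{u\in\R}\Big\{\frac{xu}2-\frac2\pi\int_0^1\log\big(1+(e^u-1)e^{-\alpha^2s^2}\big)\sqrt{1-s^2}\,ds\Big\}.
\]
In particular, $N^{-1}\log p_{N,k}\to-d(\alpha)$ whenever $k=o(N)$.

\textup{(ii)} For fixed $\tau$, the limit \eqref{BMSstrong} holds whenever $k=o(\sqrt N)$.

\textup{(iii)} For fixed $\tau$ and $\sqrt N\ll k\ll N$, we have $\log p_{N,k}\sim-\dfrac{\pi^2\kappa}{48}\dfrac{k^3}N$.
\end{cor}

The function $\Phi_\alpha$ is the rate function of \cite{BJLS}, and (iii) is the cubic law suggested there.

The error term in Theorem~\ref{thm:all} is of order $N^2$ when $\tau$ is fixed and $k$ is of order $N$. In that case the answer changes. For $L>0$ let
\[
\Theta(y)=\sum_{j\ge0}(-1)^je^{-2Lj(j+1)}\sinh\big((2j+1)y\big),\qquad \phi=\log\Theta .
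\]
Thus $\Theta(y)$ is a multiple of Jacobi's $\theta_1(iy)$ with nome $e^{-2L}$. Define $y=y(L)\in(0,L)$ and $\gamma=\gamma(L)$ by
\begin{equation}\label{param}
\phi'(y)=\frac2{1-\tau},\qquad 1-\gamma=\phi'(y)+\frac{\phi'''(y)}{2\phi''(y)} .
\end{equation}

\begin{thm}[\textbf{A positive fraction of real eigenvalues}]\label{thm:macro}
Fix $\tau\in(-1,1)$. The equations \eqref{param} define an increasing bijection $L\mapsto\gamma$ from $(0,\infty)$ onto $(0,1)$. If $k/N\to\gamma\in(0,1)$, then $N^{-2}\log p_{N,k}\to-I_\tau(\gamma)$, where
\begin{equation}\label{rate}
I_\tau(\gamma)=\frac L2(1-\gamma)^2-y(1-\gamma)+\frac14\log\frac{\kappa\,|\phi''(y)|\,\Theta(2y)}{2\,\Theta'(0)} .
\end{equation}
The function $I_\tau$ extends continuously to $[0,1]$, with $I_\tau(0)=0$ and $I_\tau(1)=\frac14\log\frac2{1+\tau}$, and the limit also holds at these endpoints.
\end{thm}

\subsection{Further results}

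All of the above rests on an exact identity. Let $\E_{n,a}$ denote expectation in the Laguerre unitary ensemble, whose density on $\R_+^n$ is proportional to $\prod_{i<j}(t_i-t_j)^2\prod_jt_j^ae^{-t_j}$.

\begin{thm}[\textbf{Laguerre representation}]\label{thm:LUE}
Let $N\ge2$, $-1<\tau<1$ and $a=\epsilon-\frac12$. Then
\[
G_N(z):=\sum_{m=0}^np_{N,2m+\epsilon}\,z^m=\E_{n,a}\prod_{j=1}^n\big(1+(z-1)e^{-\kappa t_j}\big)=\det\big(I+(z-1)M\big).
\]
Here $M$ is the compression of multiplication by $e^{-\kappa t}$ to the polynomials of degree less than $n$ in $L^2(\R_+,t^ae^{-t}dt)$.
\end{thm}

In other words, if each point $t_j$ is kept independently with probability $e^{-\kappa t_j}$, then the number of points kept has the law of $\lfloor\mathcal N_N/2\rfloor$. For even $N$, the matrix $M$ is a diagonal conjugate of the generating matrix of \cite{KPTTZ,BMS}. The new points are its interpretation as a compression and the odd case.

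The identity also gives the values of $k$ that Theorems~\ref{thm:few} and~\ref{thm:saddle} omit in the weak regime. For fixed $\ell$, compare \cite{ABL}.

\begin{prop}[\textbf{Few complex eigenvalues}]\label{prop:top}
Let $\tau=1-\alpha^2/N$, $a=\epsilon-\frac12$ and $\ell=o(\sqrt N)$. Then
\[
p_{N,N-2\ell}\sim\Big(\frac{1+\tau}2\Big)^{N(N-1)/4}\frac{S^\ell}{\ell!},\qquad S=\E_{n,a}\sum_j\big(e^{(1-\tau)t_j/2}-1\big).
\]
\end{prop}

\begin{rem}
At weak non-Hermiticity, $p_{N,k}$ is thus determined up to a factor $1+o(1)$ for every $k$. For fixed $\tau$ we reach this precision only for $k=O(\sqrt{N\log N})$. For larger $k$ we obtain the asymptotics of $\log p_{N,k}$, but not of $p_{N,k}$ itself.
\end{rem}

Here is the plan of the paper.
\begin{itemize}
\item Section~\ref{sec:proofs} states the key estimates and deduces the main results from them.
\item Section~\ref{sec:gen} proves Theorem~\ref{thm:LUE} and two lemmas on the generating function.
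\item Section~\ref{sec:lin} contains the analysis of linear statistics.
\item Section~\ref{sec:eq} solves the equilibrium problem behind Theorem~\ref{thm:macro}.
\item Appendix~\ref{app} evaluates the constant $\mathcal C$.
\end{itemize}

\section{Proofs of main results}\label{sec:proofs}

Set $\Lambda_N(u)=\log\E e^{u\mathcal N_N/2}$. The argument has three steps.
\begin{enumerate}
\item[(i)] By Theorem~\ref{thm:LUE}, with $a=\epsilon-\frac12$,
\begin{equation}\label{Lambda}
\Lambda_N(u)=\frac{\epsilon u}2+\log\E_{n,a}\,e^{\sum_jf_u(t_j)} .
\end{equation}
\item[(ii)] We estimate such exponential moments by means of a variance bound that is valid for every weight.
\item[(iii)] We recover $p_{N,k}$ from $\Lambda_N$, using that $\lfloor\mathcal N_N/2\rfloor$ is a sum of independent Bernoulli variables. This structure was exploited for even $N$ in \cite{Fo24}, and Legendre transforms were used in \cite{BJLS}.
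\end{enumerate}

\subsection{Key ingredients}

Let $1>\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of $M$. Let $x_1<\dots<x_n$ be the zeros of the Laguerre polynomial $L_n^{(a)}$, $a=\epsilon-\frac12$. By \cite[Theorem 6.31.3]{Sz},
\begin{equation}\label{zeros}
cj^2/n\le x_j\le Cj^2/n .
\end{equation}

\begin{lem}[\textbf{Eigenvalue bounds}]\label{lem:eig}
We have $\lambda_j\ge e^{-\kappa x_j}$ for all $j$. If $\kappa\ge N^{-B}$, then $1-\lambda_1\ge N^{-C}$.
\end{lem}

\begin{lem}[\textbf{Reduction to a Legendre transform}]\label{lem:leg}
Let $\kappa\ge N^{-B}$. There is a constant $C_1$ such that, for every compact interval $U$ containing $[-C_1\log N,\;C_1(\log N+\kappa k^2/N)]$,
\[
\log p_{N,k}=\min_{u\in U}\Big\{\Lambda_N(u)-\frac{ku}2\Big\}+O(\log N),\qquad -J_N(k)=\min_{u\in U}\Big\{\Psi_{2N}(u)-\frac{ku}2\Big\}+O(1).
\]
\end{lem}

\begin{prop}[\textbf{Non-asymptotic bound}]\label{prop:unif}
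For all $N\ge2$, $\tau\in(-1,1)$, $u\in\R$ and $E\in\{2N-1,2N\}$,
\[
|\Lambda_N(u)-\Psi_E(u)|\le13|u|+2u^2 .
\]
\end{prop}

We write $x\lesssim y$ for $x\le C(\log n)^Cy$.

\begin{prop}[\textbf{A uniform Szeg\H o formula}]\label{prop:szego}
Let $a\in\{-\frac12,\frac12,\frac32\}$, $E=4n+2a$ and $\mu=\sigma_E-\frac a2\delta_0$. Let $\frac1n\le b\le1$ and $(\log n)^{-2}\le\delta\le\frac\pi4$, and let $\Sigma$ be the closed sector $|\arg(w+b)|\le\delta$. Suppose that $f$ is analytic near $\Sigma$ and real on $\R_+$, and that $|f(w)|\lesssim\log(2+|w|)$ and $|wf'(w)|\lesssim1$ on $\Sigma$. Then
\[
\Big|\log\E_{n,a}\,e^{\sum_jf(t_j)}-\int f\,d\mu-Q_E(f)\Big|\lesssim\frac1{\sqrt{nb}} .
\]
Moreover, let $\E^f$ be the expectation for the weight $t^ae^{-t+f(t)}$. If $g$ is analytic near $\Sigma$ and $|g|\lesssim1$ there, then $|\E^f\sum_jg(t_j)-\int g\,d\mu|\lesssim1$.
\end{prop}

For $v\ge0$ put $V_v(s)=s-(v-\kappa s)_+$, and define
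\[
\mathcal E(v)=\min_\nu\Big\{\iint\log\frac1{|s-s'|}\,d\nu(s)\,d\nu(s')+\int V_v\,d\nu\Big\},\qquad \mathcal L(v)=\mathcal E(0)-\mathcal E(v).
\]
The minimum is over probability measures on $\R_+$. The Marchenko--Pastur law gives $\mathcal E(0)=\frac32$.

\begin{prop}[\textbf{The equilibrium problem}]\label{prop:eq}
The equations \eqref{param} define an increasing bijection $(0,\infty)\to(0,1)$. For $\gamma\in(0,1)$ we have $\max_{v\ge0}\{\gamma v-\mathcal L(v)\}=4I_\tau(\gamma)$, with $I_\tau$ as in \eqref{rate}.
\end{prop}

We shall also use the function $\pi_u(t)=\partial_uf_u(t)=e^u/(e^{\kappa t}-1+e^u)$. It satisfies
\begin{equation}\label{Psider}
\Psi_E''(u)=\int\pi_u(1-\pi_u)\,d\sigma_E\le\Psi_E'(u)=\int\pi_u\,d\sigma_E\le\int_0^\infty\frac{e^u}{\kappa t+e^u}\frac{\sqrt E\,dt}{2\pi\sqrt t}=\frac12\sqrt{\frac{Ee^u}\kappa}.
\end{equation}

\subsection{Proofs of the asymptotic results}

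Throughout this subsection $a=\epsilon-\frac12$. Put $\rho_j=\lambda_j/(1-\lambda_j)$, and let $\ee_m$ be the $m$-th elementary symmetric polynomial. As in \cite{KPTTZ}, the determinant formula gives $p_{N,k}=p_{N,\epsilon}\,\ee_m(\rho)$.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
\emph{Step 1: the case $k=\epsilon$.} Write $1-e^{-\kappa t}=\kappa t\,e^{h(\kappa t)}$ in Theorem~\ref{thm:LUE}. The normalising constant of the Laguerre ensemble is $n!\prod_{j<n}j!\,\Gamma(j+a+1)$, so
\[
p_{N,\epsilon}=\kappa^n\,\frac{\Gamma(n+a+1)}{\Gamma(a+1)}\;\E_{n,a+1}\,e^{\sum_jh(\kappa t_j)} .
\]
On the sector $|\arg(s+1)|\le\pi/4$ the function $h$ is analytic and satisfies
\[
|h(s)|\le C\log(2+|s|),\qquad |h'(s)|=\Big|\frac1{e^s-1}-\frac1s\Big|\le\frac C{1+|s|}.
\]
Hence Proposition~\ref{prop:szego} applies to $f=h(\kappa\,\cdot)$ with parameter $a+1$, $E=2N+1$, $\delta=\pi/4$ and $b=\min(1,1/\kappa_0)$.

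Let $\nu=E/4=n+\frac{a+1}2$. We have $h(0)=0$, $Q_E(f)=Q_A(h)$ and
\[
\int\log t\,d\sigma_E=\nu\log\nu-\nu,\qquad\int\log(1-e^{-\kappa t})\,d\sigma_E=-\big(N+\tfrac12\big)d(\sqrt A).
\]
Stirling's formula for $\Gamma(\nu+\frac{a+1}2)$ now gives
\[
p_{N,\epsilon}\sim\frac{\sqrt{2\pi}}{\Gamma(a+1)}\,\kappa^{-(a+1)/2}\nu^{a/2}\exp\Big(-\big(N+\tfrac12\big)d(\sqrt A)+Q_A(h)\Big).
\]
The prefactor equals $2A^{-1/4}(4\nu/\kappa)^{\epsilon/2}$, so this is \eqref{few} for $k=\epsilon$.

\emph{Step 2: general $k$.} Put $\xi_j=1/(\kappa x_j)$ and $Y=\sqrt{n/\kappa}\ge c\sqrt n$. Since $\prod_j(1+z/x_j)=L_n^{(a)}(-z)/L_n^{(a)}(0)$,
\begin{equation}\label{em}
\ee_m(\xi)=\binom nm\frac{\kappa^{-m}}{(a+1)_m}=\frac{n!}{(n-m)!}\,\frac{(4/\kappa)^m}{k!}\sim\frac{(2N/\kappa)^m}{k!}.
\end{equation}
We claim that $\sum_j|\rho_j-\xi_j|\le CY$. By Lemma~\ref{lem:eig}, $\rho_j\ge1/(e^{\kappa x_j}-1)=\xi_j+h'(\kappa x_j)$. Together with \eqref{zeros}, this gives
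\[
\sum_j(\xi_j-\rho_j)_+\le\sum_j\frac{C}{1+\kappa j^2/n}\le CY .
\]
Let $\E^*$ be the expectation for the weight $t^{a+1}e^{-t+h(\kappa t)}$. By Theorem~\ref{thm:LUE},
\[
\sum_j\rho_j=\frac{p_{N,\epsilon+2}}{p_{N,\epsilon}}=\E^*\sum_j\frac1{e^{\kappa t_j}-1}\le\E^*\sum_j\frac1{\kappa t_j}=\frac1{a+1}\Big(\frac n\kappa-\E^*\sum_jh'(\kappa t_j)\Big).
\]
The last equality is integration by parts with $\sum_j\partial_{t_j}$; there is no boundary term because $a+1>0$. The second part of Proposition~\ref{prop:szego} shows that $\E^*\sum_jh'(\kappa t_j)=O(Y)$. Since $\sum_j\xi_j=n/(\kappa(a+1))$, we get $\sum_j(\rho_j-\xi_j)\le CY$, and the claim follows.

By \eqref{em}, $\ee_{l-1}(\xi)/\ee_l(\xi)\le Cm^2/Y^2$ for $1\le l\le m$. Expanding in the differences $\rho_j-\xi_j$, we obtain
\[
|\ee_m(\rho)-\ee_m(\xi)|\le\sum_{i=1}^m\ee_{m-i}(\xi)\frac{(CY)^i}{i!}\le\ee_m(\xi)\big(e^{Cm^2/Y}-1\big)=o(\ee_m(\xi)).
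\]
This proves \eqref{few}.

\emph{Step 3: the two regimes.} As $A\to\infty$, the substitution $x=\sqrt A\,s$ gives
\[
d(\sqrt A)=\frac{\zeta(3/2)}{\sqrt{\pi A}}+O(A^{-3/2}).
\]
With Lemma~\ref{lem:const} this yields \eqref{fewstrong}. In the weak regime, $\kappa=\alpha^2/(2N-\alpha^2)$ and $\sqrt A=\alpha+\alpha(1+\alpha^2)/(4N)+O(N^{-2})$. This yields \eqref{fewweak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saddle}]
Write $\Psi=\Psi_E$, $z=e^u$ and $V=\Psi''(u)$.

\emph{Step 1: the generating function.} Let $\delta=c/\log N$ with $c$ small, and let $\delta'=\delta\min(z,1)$. Consider $s=x+i\eta$ in the sector $|\arg(s+\delta')|\le\delta$. If $x\ge u_++1$, then $|(z-1)e^{-s}|\le\frac12$. If $x\le u_++1$, then $|\eta|\le2\delta(x+\delta')\le1$. In that case $\cos\eta\ge e^{-\eta^2}$, so
\[
\re(e^s-1+z)\ge x-\eta^2+z\ge c\,(z+|s|).
\]
For $s=\kappa w$ we have $f_u(w)=\log(e^s-1+z)-s$ and $wf_u'(w)=(1-z)s/(e^s-1+z)$. Hence $f_u$ is analytic in the sector, with $|f_u|\lesssim1$ and $|wf_u'|\lesssim1$.

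Take $b=\min(1,\delta'/\kappa)$. By \eqref{Psider} and $V\ge N^{1/6}$, we have $N^{1/3}\lesssim nb$. Proposition~\ref{prop:szego} and \eqref{Lambda} therefore give
\begin{equation}\label{Lsharp}
\Lambda_N(u)=\Psi(u)+\frac u4+Q_E(f_u)+o(1).
\end{equation}

\emph{Step 2: the local limit theorem.} Under the tilted law $\mathbb P_u(\mathcal N_N=k)=p_{N,k}e^{ku/2-\Lambda_N(u)}$, the variable $(\mathcal N_N-\epsilon)/2$ is a sum of independent Bernoulli variables with parameters
\begin{equation}\label{tilt}
\pi_j=\frac{e^u\lambda_j}{1-\lambda_j+e^u\lambda_j}.
\end{equation}
Consequently $|\Lambda_N'''|\le\Lambda_N''$, and likewise $|\Psi'''|\le\Psi''$. On $[u-1,u+1]$, each of $\Lambda_N''$ and $\Psi''$ is thus comparable to the corresponding second difference with step $1$.

By Proposition~\ref{prop:unif}, $D=\Lambda_N-\Psi$ is $O(\log^2N)$ on this interval. Hence $\Lambda_N''\asymp V$ and $|D'''|\le CV$ there. Taylor's formula with step $V^{-1/3}$ gives
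\[
D'(u)=O(V^{1/3}\log^2N),\qquad D''(u)=O(V^{2/3}\log^2N).
\]
So under $\mathbb P_u$ the variable $\mathcal N_N/2$ has mean $k/2+o(\sqrt V)$ and variance asymptotic to $V$.

For any sum of independent Bernoulli variables with variance $\sigma^2$, the point probabilities differ by $O(\sigma^{-2})$ from the normal density with the same mean and variance \cite[Eq.~(25)]{Pit}. Thus $\mathbb P_u(\mathcal N_N=k)\sim(2\pi V)^{-1/2}$. Combined with \eqref{Lsharp}, this proves the formula.

\emph{Step 3: the ranges.} Let $u\le0$. In both regimes, $\pi_u(1-\pi_u)$ is bounded below on $[t_0,2t_0]\subset[0,E/2]$, where $t_0=ce^u/\kappa$. With \eqref{Psider} this gives $\Psi''\asymp\Psi'\asymp\sqrt{Ne^u/\kappa}$.

Now let $u\ge0$. For fixed $\tau$ and $u\le\sqrt N$, the integrals in \eqref{Psider} give $\Psi'\asymp\sqrt{N(1+u)}$ and $\Psi''\ge c\sqrt{N/(1+u)}$. In the weak regime $\kappa E$ is bounded above and below, so $E/4-\Psi'\asymp\Psi''\asymp Ne^{-u}$. The stated ranges follow.
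\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take the smallest interval $U$ allowed in Lemma~\ref{lem:leg}, and apply Proposition~\ref{prop:unif} on it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) We have
\[
\Psi_{2N}(u)=\frac{2N}\pi\int_0^1\log\big(1+(e^u-1)e^{-As^2}\big)\sqrt{1-s^2}\,ds,\qquad A=2N\kappa=\alpha^2+O(1/N).
\]
The $A$-derivative of the logarithm is at most $\max(1,1/A)$ in modulus, uniformly in $u$. Hence $J_N(k)=N\Phi_\alpha(k/N)+O(1)$. The function $\Phi_\alpha$ is convex and lower semicontinuous, with $\Phi_\alpha(0)=d(\alpha)$ and $\Phi_\alpha(1)=\alpha^2/8$. It is therefore continuous on $[0,1]$.

(ii) For large $N$ we have $k/2\le\Psi_{2N}'(0)$, so the supremum defining $J_N(k)$ may be restricted to $u\le0$. For any fixed $u$ we thus have
\[
ku/2-\Psi_{2N}(u)\le J_N(k)\le-\Psi_{2N}(-\infty).
\]
By dominated convergence, $\Psi_{2N}(u)/\sqrt N\to-\operatorname{Li}_{3/2}(1-e^u)/\sqrt{2\pi\kappa}$ for $-\infty\le u\le0$. Let $N\to\infty$ and then $u\to-\infty$.

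(iii) For $u\le0$ we have $ku/2-\Psi_{2N}(u)\le C\sqrt N$. For $u\ge0$,
\begin{equation}\label{hinge}
0\le f_u(t)-(u-\kappa t)_+\le\log\big(1+e^{-|u-\kappa t|}\big),
\end{equation}
and the right side has $\sigma_{2N}$-integral $O(\sqrt N)$, uniformly in $u$. It follows that
\[
J_N(k)=\kappa\int_0^Tt\,d\sigma_{2N}+O(\sqrt N),\qquad\text{where }\sigma_{2N}([0,T])=k/2 .
\]
For $k=o(N)$ we have $T\sim\pi^2k^2/(8N)$, and the integral is asymptotic to $Tk/6$. All error terms are $o(k^3/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:macro}]
We use the standard Laplace principle for logarithmic gases; see \cite[Section 5.5]{HP}. If $a>-1$ is fixed, then
\[
\lim_{n\to\infty}\frac1{n^2}\log\int_{\R_+^n}\prod_{i<j}(s_i-s_j)^2\prod_js_j^ae^{-nV_v(s_j)}\,ds=-\mathcal E(v).
\]
The factor $s^a$ plays no role here. The upper bound only uses that $s^ae^{-s}ds$ is a finite measure, and the lower bound only uses test measures supported away from $0$.

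By \eqref{Lambda}, \eqref{hinge} and the substitution $t_j=ns_j$, we get $n^{-2}\Lambda_N(nv)\to\mathcal L(v)$ for $v\ge0$. The convergence is locally uniform because $0\le\Lambda_N'\le N/2$. For the same reason, the values $u\in[-C_1\log N,0]$ in Lemma~\ref{lem:leg} contribute only $O(N\log N)$. Hence, for $k/N\to\gamma\in[0,1]$ and every sufficiently large constant $v_0$,
\[
\frac{\log p_{N,k}}{N^2}\to-\frac14\max_{0\le v\le v_0}\{\gamma v-\mathcal L(v)\}.
\]
The right side is continuous in $\gamma$ and vanishes at $\gamma=0$. On $(0,1)$ it is evaluated by Proposition~\ref{prop:eq}. Its value at $\gamma=1$ follows from
\begin{equation}\label{pNN}
p_{N,N}=\E_{n,a}e^{-\kappa\sum_jt_j}=(1+\kappa)^{-n(n+a)}=\Big(\frac{1+\tau}2\Big)^{N(N-1)/4}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
We have $p_{N,N-2\ell}=p_{N,N}\,\ee_\ell(1/\rho)$. Theorem~\ref{thm:LUE} and the rescaling $t\mapsto t/(1+\kappa)$ show that $\ee_1(1/\rho)=S$. Moreover, $S\ge\frac{1-\tau}2n(n+a)\ge cN$, and $1/\rho_j\le e^{\kappa x_n}\le C$ by Lemma~\ref{lem:eig}. Thus
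\[
0\le S^\ell-\ell!\,\ee_\ell(1/\rho)\le C\ell^2S^{\ell-1}=o(S^\ell),
\]
and \eqref{pNN} completes the proof.
\end{proof}

\section{Analysis of the generating function}\label{sec:gen}

\subsection{Proof of Theorem~\ref{thm:LUE}}

Both sides are real analytic in $\tau\in(-1,1)$, so we may assume $0<\tau<1$. Put $W(x)=e^{-x^2/(2(1+\tau))}$ and $\langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_\R+\langle\cdot,\cdot\rangle_\C$, where
\begin{align*}
\langle f,g\rangle_\R&=\frac12\iint_{\R^2}W(x)W(y)\sgn(y-x)f(x)g(y)\,dx\,dy,\\
\langle f,g\rangle_\C&=i\int_{\im w>0}|W(w)|^2\erfc\Big(\sqrt{\tfrac2{1-\tau^2}}\,\im w\Big)\big[f(w)g(\bar w)-g(w)f(\bar w)\big]\,d^2w .
\end{align*}
By reflection symmetry, both forms vanish on two polynomials of equal parity. Define monic polynomials $P_j$ by $\sum_jP_j(x)s^j/j!=e^{xs-\tau s^2/2}$, and let $\mathcal D=x-(1+\tau)\partial_x$. Then
\[
\mathcal DP_j=P_{j+1}-jP_{j-1},\qquad W\,\mathcal Dg=-(1+\tau)(Wg)' .
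\]
We quote two facts.
\begin{enumerate}
\item[(a)] Let $r_0,\dots,r_{N-1}$ be monic with $\deg r_j=j$. Up to a factor independent of $z$, the function $G_N(z)$ is the Pfaffian of $[z\langle r_i,r_j\rangle_\R+\langle r_i,r_j\rangle_\C]$. For odd $N$, this matrix is bordered by the entries $\int_\R r_iW$. This is Sinclair's formula \cite{Sin}; see also \cite{FN,FM}. It covers the eGinOE, whose density is a rescaled GinOE density times a multiplicative function of the eigenvalues.
\item[(b)] We have $\langle P_{2i},\mathcal DP_{2j}\rangle=c_\tau(2j)!\,\delta_{ij}$ with $c_\tau=\sqrt{2\pi}(1+\tau)$ \cite[Theorem 1]{FN}.
\end{enumerate}

We first extend (b) to odd indices. Since $P_{2i+1}=\sum_{l\le i}\frac{2^ii!}{2^ll!}\mathcal DP_{2l}$, fact (b) gives
\[
\langle P_{2j},P_{2i+1}\rangle=c_\tau2^ii!\,(2j-1)!!\,\mathbf 1_{j\le i}.
\]
As $\mathcal DP_{2j+1}=P_{2j+2}-(2j+1)P_{2j}$, it follows that $\langle P_{2i+1},\mathcal DP_{2j+1}\rangle=c_\tau(2j+1)!\,\delta_{ij}$. Next, integration by parts, as in \cite{Fo24}, gives $\langle f,\mathcal Dg\rangle_\R=(1+\tau)\int_\R fgW^2$.

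Apply (a) to the polynomials $P_j,\mathcal DP_j$ with $j=\epsilon,\epsilon+2,\dots,N-2$, together with the constant $1$ if $N$ is odd. In the odd case only the constant has a nonzero border entry, since $P_j$ is odd and $W\mathcal DP_j$ is a derivative. Expansion along the border therefore removes the constant. By parity, the remaining Pfaffian is a determinant. Using $G_N(1)=1$, we find
\[
G_N(z)=\det\big[\delta_{ij}+(z-1)T_{2i+\epsilon,2j+\epsilon}\big]_{i,j=0}^{n-1},\qquad T_{ij}=\frac1{\sqrt{2\pi\,i!\,j!}}\int_\R P_iP_jW^2\,dx .
\]

Let $He_j$ be the monic Hermite polynomials for the weight $e^{-x^2/2}$, and put
\[
\widetilde T_{ij}=\frac1{\sqrt{2\pi\,i!\,j!}}\int_\R He_i\,He_j\,e^{-(1+\kappa)x^2/2}\,dx .
\]
Gaussian integration, with $1/(1+\kappa)=(1+\tau)/2$, gives
\begin{align*}
\sum_{i,j}T_{ij}\frac{s^it^j}{\sqrt{i!\,j!}}&=\sqrt{\frac{1+\tau}2}\exp\Big(\frac{1+\tau}2st+\frac{1-\tau}4(s^2+t^2)\Big),\\
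\sum_{i,j}\widetilde T_{ij}\frac{s^it^j}{\sqrt{i!\,j!}}&=\sqrt{\frac{1+\tau}2}\exp\Big(\frac{1+\tau}2st-\frac{1-\tau}4(s^2+t^2)\Big).
\end{align*}
Hence $T_{2i+\epsilon,2j+\epsilon}=(-1)^{i+j}\widetilde T_{2i+\epsilon,2j+\epsilon}$, and the signs do not affect the determinant.

Finally, $He_{2j+\epsilon}(x)$ is proportional to $x^\epsilon L_j^{(a)}(x^2/2)$. The substitution $t=x^2/2$ thus identifies $[\widetilde T_{2i+\epsilon,2j+\epsilon}]$ with the matrix of $M$ in an orthonormal basis. Andr\'eief's identity turns $\det(I+(z-1)M)$ into the stated expectation. \qed

\subsection{Proofs of Lemmas~\ref{lem:eig} and~\ref{lem:leg}}

\begin{proof}[Proof of Lemma~\ref{lem:eig}]
In this proof, integrals are with respect to $t^ae^{-t}dt$, and $p$ is a real polynomial of degree less than $n$ with $\int p^2=1$. The $x_j$ are the eigenvalues of the compression of multiplication by $t$. If $p$ lies in the span of the first $j$ eigenvectors, then Jensen's inequality gives $\int e^{-\kappa t}p^2\ge e^{-\kappa x_j}$. The min-max principle proves the first claim.

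By \eqref{zeros} for $n$ and $n+1$, every $p$ satisfies $\int tp^2\ge c/n$ and $\int t^2p^2\le Cn^2$. For $0<\eta\le\kappa$ we have $1-e^{-\kappa t}\ge\eta t-\eta^2t^2/2$. The choice $\eta=\min(\kappa,c'n^{-3})$ with $c'$ small gives $1-\lambda_1\ge c\eta/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leg}]
Let $F(u)=\Lambda_N(u)-ku/2$, so that $p_{N,k}=e^{F(u)}\,\mathbb P_u(\mathcal N_N=k)$. If $m\in\{0,n\}$, then $\log p_{N,k}=\inf_\R F$. Otherwise $F$ has a minimiser, at which the Bernoulli sum with parameters \eqref{tilt} has mean $m$. An integer mean of such a sum is a mode \cite{Dar}, so $\mathbb P_u(\mathcal N_N=k)\ge1/(n+1)$ there. In all cases $\log p_{N,k}=\inf_\R F+O(\log N)$.

From \eqref{tilt},
\[
-\frac{me^{-u}}{\lambda_m}\le F'(u)\le\frac{ne^u}{1-\lambda_1},
\]
where the left side is read as $0$ if $m=0$. Integrate the upper bound to the left of $U$ and the lower bound to the right of $U$. By Lemma~\ref{lem:eig} and \eqref{zeros}, we get $\inf_\R F\ge\min_UF-1$ if $C_1$ is large.

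The same argument applies to $\Psi_{2N}(u)-ku/2$. Its derivative is at most $\frac12\sqrt{2Ne^u/\kappa}$ by \eqref{Psider}. It is at least $-\frac k2e^{\kappa T-u}$, where $\sigma_{2N}([0,T])=k/2$, because $1-\pi_u(t)\le e^{\kappa t-u}$. Finally, $T\le2k^2/N$, since $\sigma_{2N}([0,t])$ is a concave function of $\sqrt t$.
\end{proof}

\section{Asymptotic analysis of linear statistics}\label{sec:lin}

We combine loop equations, in the manner of Johansson \cite{Joh}, with a finite-rank argument of the kind used by Breuer and Duits \cite{BD}. For test functions on the macroscopic scale, formulas like Proposition~\ref{prop:szego} are known \cite{Joh,CG}. Here we need uniformity down to mesoscopic scales at the hard edge.

Let $a$, $E$ and $\mu$ be as in Proposition~\ref{prop:szego}. Note that $\mu$ has total mass $n$. For $w\notin\R_+$ put
\[
\Delta(w)=\operatorname{dist}(w,\R_+),\qquad R(w)=\sqrt{w(w-E)},
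\]
with the branch $R(w)\sim w$ at infinity. Define
\[
X[g]=\sum_jg(t_j)-\int g\,d\mu,\qquad X(w)=X\Big[\frac1{w-\cdot}\Big].
\]
For a complex random variable $Z$, let $\sd Z=(\E|Z-\E Z|^2)^{1/2}$.

\subsection{Resolvent estimates}

\begin{lem}\label{lem:var}
Replace $t^ae^{-t}$ by any positive weight on $\R_+$ with finite moments. Then $\sd X(w)\le1/\Delta(w)$.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the polynomials of degree less than $n$ in the weighted $L^2$ space, and let $g(t)=1/(w-t)$. The ensemble is determinantal with kernel $\Pi$, so $\sd X(w)$ is the Hilbert--Schmidt norm of $(1-\Pi)g\Pi$. This operator kills every polynomial in the range of $\Pi$ that vanishes at $w$, so it has rank at most one. Its Hilbert--Schmidt norm therefore equals its operator norm, which is at most $\sup_{\R_+}|g|$.
\end{proof}

Consider the weight $t^ae^{-t+f(t)}$. Integration by parts with the vector field $t/(w-t)$ shows that $S=\sum_j1/(w-t_j)$ satisfies
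\[
\E^f\Big[wS^2+(a-w)S+n+\sum_j\frac{t_jf'(t_j)}{w-t_j}\Big]=0 .
\]
The Stieltjes transform of $\mu$ is $S_\mu=(w-a-R)/(2w)$. It satisfies $wS_\mu^2+(a-w)S_\mu+n=-a^2/(4w)$. Substituting $S=S_\mu+X(w)$, we obtain
\begin{equation}\label{loop}
R(w)\,\E^fX(w)=w\,\E^f\big[X(w)^2\big]-\frac{a^2}{4w}+\E^f\sum_j\frac{t_jf'(t_j)}{w-t_j}.
\end{equation}

\begin{lem}\label{lem:mean}
For all $w\notin\R_+$ we have $|\E_{n,a}X(w)|\le6/\Delta(w)$.
\end{lem}

\begin{proof}
Put $Y=w\,\E_{n,a}X(w)/R(w)$ and $\eta=|w|/(\Delta(w)|R(w)|)$. We must show that $|Y|\le6\eta$. By \eqref{loop} with $f=0$ and Lemma~\ref{lem:var}, $|Y^2-Y|\le2\eta^2$. If $\eta>\frac14$, this gives $|Y|\le1+\sqrt2\,\eta\le6\eta$.

Suppose that $\eta\le\frac14$. Along the vertical ray from $w$ away from the real axis, $\eta$ decreases, so $|Y|\ne\frac12$ on that ray. Since $Y\to0$ at infinity, we have $|Y|<\frac12$. Therefore $|Y|\le4\eta^2\le\eta$.
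\end{proof}

\subsection{Proof of Proposition~\ref{prop:unif}}

The function $f_u$ vanishes at infinity, $f_u''$ has constant sign, and $f_u(0)=u$. Hence
\[
f_u(t)=\int_0^\infty(r-t)_+f_u''(r)\,dr,\qquad\int_0^\infty r\,|f_u''(r)|\,dr=|u| .
\]
By Cauchy's formula,
\[
X[(r-\cdot)_+]=\frac1{2\pi i}\oint_{|w|=r}(r-w)X(w)\,dw,
\]
and $|r-w|\le2\Delta(w)$ on the circle. Lemma~\ref{lem:mean} therefore gives $|\E_{n,a}X[f_u]|\le12|u|$. Lemma~\ref{lem:var} gives $\sd X[f_u]\le2|u|$ for every weight.

The second derivative of $\vartheta\mapsto\log\E_{n,a}e^{\vartheta X[f_u]}$ is the variance of $X[f_u]$ for the weight $t^ae^{-t+\vartheta f_u}$, so it is at most $4u^2$. Consequently
\[
\big|\log\E_{n,a}e^{X[f_u]}\big|\le12|u|+2u^2 .
\]
For $a=\epsilon-\frac12$ we have $4n+2a=2N-1$, and \eqref{Lambda} reads
\[
\Lambda_N(u)=\Psi_{2N-1}(u)+\frac u4+\log\E_{n,a}e^{X[f_u]} .
\]
Finally, $|f_u|\le|u|$, and $\sigma_{2N}-\sigma_{2N-1}$ is a positive measure of mass $\frac14$. \qed

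\subsection{Proof of Proposition~\ref{prop:szego}}

Let $\Sigma'$ be the sector $|\arg(w+b/2)|\le\delta/2$, and let $\Gamma,\Gamma'$ be the positively oriented boundaries of $\Sigma,\Sigma'$. On both contours $b\lesssim|w|\lesssim\Delta(w)$. For $w\in\Gamma$ and $t\in\Sigma'$ we also have $|w|\lesssim|w-t|$. Write $\E_\vartheta=\E^{\vartheta f}$ for $0\le\vartheta\le1$. All bounds below are uniform in $\vartheta$.

\emph{Step 1: a priori bounds.} Let $T=\sum_jt_j$. Integration by parts with the vector field $t$ gives
\[
\E_\vartheta T^{r+1}=\E_\vartheta\Big[T^r\Big(n(n+a)+r+\vartheta\sum_jt_jf'(t_j)\Big)\Big],\qquad r=0,1,
\]
so $\E_\vartheta T^2\lesssim n^4$. Since $X[1]=0$, we have $|X(w)|\lesssim(T+n^2)/|w|^2$ on both contours. Put $\omega(w)=\min(|w|^{-1},n^2|w|^{-2})$. With Lemmas~\ref{lem:var} and~\ref{lem:mean} we obtain
\[
\sd_\vartheta X(w)\lesssim\omega(w),\qquad|\E_0X(w)|\lesssim\omega(w),\qquad\int_{\Gamma\cup\Gamma'}\omega(w)\log(2+|w|)\,|dw|\lesssim1 .
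\]
Cauchy's formula
\begin{equation}\label{cauchy}
X[f]=\frac1{2\pi i}\int_\Gamma f(w)X(w)\,dw
\end{equation}
now gives $\sd_\vartheta X[f]\lesssim1$. The derivative $\partial_\vartheta\E_\vartheta X(w)$ is the covariance of $X(w)$ and $X[f]$. Hence
\begin{equation}\label{apriori}
\big(\E_\vartheta|X(w)|^2\big)^{1/2}\lesssim\omega(w),\qquad w\in\Gamma\cup\Gamma' .
\end{equation}
By Cauchy's formula on $\Gamma'$, it follows that $|\E_\vartheta X[g]|\lesssim\sup_{\Sigma'}|g|$ for every $g$ that is bounded and analytic on $\Sigma'$. This proves the second assertion of the proposition.

\emph{Step 2: the loop equation.} Let $w\in\Gamma$. Apply the last bound to $g(t)=tf'(t)/(w-t)$, which satisfies $|g|\lesssim1/|w|$ on $\Sigma'$ and $g(0)=0$. Then \eqref{loop} and \eqref{apriori} give
\[
\Big|\E_\vartheta X(w)-\frac\vartheta{R(w)}\int\frac{tf'(t)}{w-t}\,d\sigma_E(t)\Big|\lesssim\frac1{|w|\,|R(w)|}\lesssim\frac1{\sqrt n\,|w|^{3/2}} .
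\]
Here we used $E\le|w|+|w-E|\lesssim|w-E|$. Insert this into \eqref{cauchy}. The error term contributes $\lesssim(nb)^{-1/2}$ to $\E_\vartheta X[f]$. The main term is
\[
\vartheta\int tf'(t)H(t)\,d\sigma_E(t),\qquad H(t)=\frac1{2\pi i}\int_\Gamma\frac{f(w)\,dw}{R(w)(w-t)} .
\]

\emph{Step 3: evaluation.} The integral defining $H$ vanishes for constant $f$. We may therefore replace $f(w)$ by $f(w)-f(t)$ and collapse $\Gamma$ onto $[0,E]$. With $t=E\sin^2(\theta/2)$, this gives
\[
H(t)=\frac1\pi\int_0^E\frac{f(s)-f(t)}{s-t}\frac{ds}{\sqrt{s(E-s)}}=-\frac2E\sum_{l\ge1}f_l\frac{\sin l\theta}{\sin\theta}.
\]
Also $tf'(t)\,d\sigma_E(t)=-\frac E{4\pi}\sin\theta\sum_{l\ge1}lf_l\sin(l\theta)\,d\theta$. The main term thus equals $\frac\vartheta4\sum_llf_l^2=2\vartheta Q_E(f)$. The proposition follows from
\[
\log\E_{n,a}e^{X[f]}=\int_0^1\E_\vartheta X[f]\,d\vartheta .\qed
\]

\section{The equilibrium problem}\label{sec:eq}

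This section proves Proposition~\ref{prop:eq}. The minimiser has a two-cut support. Related two-cut problems occur in the study of truncated linear statistics \cite{GMT}. We use standard properties of theta and Weierstrass functions \cite[Chapters XX and XXI]{WW}.

\subsection{Construction of the measure}

Fix $L>0$. The product formula for $\theta_1$ gives
\begin{equation}\label{phiser}
\phi'(y)-1=\sum_{j\ge0}\big(\psi(4jL+2y)-\psi(4jL+4L-2y)\big),\qquad\psi(x)=\frac2{e^x-1}.
\end{equation}
As $\psi$ is completely monotone, we have $\phi''<0<\phi'''$ on $(0,L)$, and $\phi'$ decreases from $\infty$ to $1$ there. So \eqref{param} determines $y$, smoothly in $L$. From now on, derivatives of $\phi$ are evaluated at this $y$.

Let $Z=\theta_1'/\theta_1$, with nome $e^{-2L}$. Then $iZ(iy)=\phi'=(1+\kappa)/\kappa$. Up to an additive constant, $-Z'$ is the Weierstrass function with periods $\pi$ and $2iL$. On the rectangle $0<\re\omega<\frac\pi2$, $0<\im\omega<L$, define
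\[
w(\omega)=-\frac{2\phi'''}{\kappa\phi''}\cdot\frac1{Z'(iy)-Z'(\omega)},\qquad S(w(\omega))=\frac{1+\kappa}2-\frac{i\kappa}2Z(\omega).
\]
The map $w$ is conformal onto the upper half-plane. It sends $iy$ to $\infty$, and it sends the corners $0,\frac\pi2,\frac\pi2+iL,iL$ to points $0<s_1<s_2<s_3$.

On the vertical sides $Z$ is purely imaginary, so $S$ is real. For $0<x<\frac\pi2$, the product formulas show that $Z(x)>0$ and $Z(x+iL)+i=\theta_4'(x)/\theta_4(x)>0$. Therefore
\begin{equation}\label{ReS}
\re S=\tfrac{1+\kappa}2\ \text{ on }(0,s_1],\qquad\re S=\tfrac12\ \text{ on }[s_2,s_3],
\end{equation}
and $\im S<0$ inside both intervals. Moreover, $S=O(|w|^{-1/2})$ at $0$. At infinity $S\sim1/w$, by the choice of $y$ and of the constant in $w(\omega)$. By Schwarz reflection and Cauchy's formula, $S$ is the Stieltjes transform of a probability measure $\nu_L$ with support $[0,s_1]\cup[s_2,s_3]$.

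\subsection{The logarithmic potential}

We have
\[
w\,\frac{dS}{d\omega}=Z(\omega-iy)-Z(\omega+iy)-2i(1-\gamma).
\]
Indeed, both sides are even elliptic functions whose only poles are simple ones at $\pm iy$, with residue $1$ at $iy$. By \eqref{param}, both equal $-i\phi'''/\phi''$ at $\omega=0$. Hence $g(w)=\int\log(w-s)\,d\nu_L(s)$, whose derivative is $S$, is given by
\begin{equation}\label{g}
g=wS+2i(1-\gamma)\omega+\log\frac{\theta_1(\omega+iy)}{\theta_1(\omega-iy)}+g_0
\end{equation}
for some constant $g_0$.

As $\omega$ runs from $0$ to $\frac\pi2$, the argument of the theta quotient changes by $-\pi$. So $\im g$ changes by $-\pi\gamma$, which means that $\nu_L([0,s_1])=\gamma$. In particular, $0<\gamma<1$.

As $\omega\to iy$, we have $\re g-\log|w|\to0$ and $|w|\sim2/(\kappa|\phi''|\,|\omega-iy|)$. Thus
\[
\ell_1:=-2\re g_0=2-4(1-\gamma)y+2\log\frac{\kappa|\phi''|\,\Theta(2y)}{2\,\Theta'(0)} .
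\]
The theta quotient has modulus $1$ on the bottom side and $e^{2y}$ on the top side. Put $\mathcal U=-2\re g$ and
\[
v=4y-4(1-\gamma)L .
\]
Then \eqref{ReS} and \eqref{g} give
\[
\mathcal U(s)+(1+\kappa)s=\ell_1\ \text{ on }[0,s_1],\qquad\mathcal U(s)+s=\ell_1-v\ \text{ on }[s_2,s_3].
\]

Being a Stieltjes transform, $S$ decreases off the support. It goes from $\frac{1+\kappa}2$ to $\frac12$ on $(s_1,s_2)$, and from $\frac12$ to $0$ on $(s_3,\infty)$. Since $\mathcal U'=-2\re S$, on all of $\R_+$ we have
\[
\mathcal U(s)+(1+\kappa)s\ge\ell_1,\qquad\mathcal U(s)+s\ge\ell_1-v .
\]
The second inequality at $s_1$ shows that $v\ge\kappa s_1>0$. Now $V_v(s)=\min\{(1+\kappa)s-v,\,s\}$. Hence $\mathcal U+V_v\ge\ell_1-v$, with equality on the support of $\nu_L$. The minimum in $V_v$ is attained by the first branch on $[0,s_1]$ and by the second on $[s_2,s_3]$. These are the Euler--Lagrange conditions, so $\nu_L$ is the unique minimiser defining $\mathcal E(v)$ \cite[Theorems I.1.3 and I.3.3]{ST}.

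\subsection{Proof of Proposition~\ref{prop:eq}}

Let $m_1=\int V_v\,d\nu_L+\gamma v$. Dilating $\nu_L$ by a factor $r>0$ changes its energy by at most $-\log r+(r-1)m_1$. Minimality forces $m_1=1$. Integrating the Euler--Lagrange equality against $\nu_L$ then gives
\[
\mathcal E(v)=\tfrac12\big(\ell_1-v+1-\gamma v\big).
\]
For any $v'\ge0$ we have $V_{v'}\le V_v-(v'-v)\mathbf 1_{[0,s_1]}$ on the support of $\nu_L$. Hence $\mathcal L(v')\ge\mathcal L(v)+\gamma(v'-v)$, and so
\[
\max_{v'\ge0}\{\gamma v'-\mathcal L(v')\}=\gamma v-\mathcal L(v)=\tfrac12\big(\ell_1-2-(1-\gamma)v\big).
\]
Inserting the values of $\ell_1$ and $v$, we obtain four times the right side of \eqref{rate}.

It remains to show that $L\mapsto\gamma$ is an increasing bijection. The series for $\Theta$ satisfies $2\partial_L\Theta=\Theta-\Theta''$, which gives $\partial_L\phi'=-\frac12\phi'''-\phi'\phi''$. Differentiating the first equation in \eqref{param}, we find
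\[
\frac{dy}{dL}=1-\gamma,\qquad\text{and hence}\qquad\frac{dv}{dL}=4L\,\frac{d\gamma}{dL}.
\]
The number $v$ determines $\nu_L$, and therefore the points $s_1,s_2,s_3$. These determine $L$, through the conformal modulus of the half-plane with vertices $0,s_1,s_2,s_3$. So $v$ is a continuous injective function of $L$. It is thus strictly monotone, and so is $\gamma$.

By \eqref{phiser} we have $\phi'\le\coth y$, so $y$ stays bounded as $L\to\infty$. The monotone function $dy/dL$ therefore tends to $0$, and $\gamma\to1$. The first term of \eqref{phiser} gives $\psi(2y)-\psi(4L-2y)\le1/\kappa$, which forces $y/L\to1$ as $L\to0$. Hence $dy/dL\to1$, and $\gamma\to0$. \qed

\appendix

\section{An auxiliary lemma}\label{app}

\begin{lem}\label{lem:const}
As $A\to\infty$, we have $Q_A(h)=\frac14\log A+\mathcal C-\log2+o(1)$.
\end{lem}

\begin{proof}
For an even integrable function $F$ on $\R$, put $\hat F(\xi)=\int F(x)\cos(\xi x)\,dx$ and
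\[
\mathcal Q(F)=\frac1{8\pi^2}\int_0^\infty\xi\hat F(\xi)^2\,d\xi,\qquad\mathcal P_bF=\frac1\pi\int_\R\frac{bF(x)}{x^2+b^2}\,dx=\frac1\pi\int_0^\infty\hat F(\xi)e^{-b\xi}\,d\xi .
\]
Both $Q_A$ and $\mathcal Q$ equal $\frac1{8\pi}$ times the Dirichlet integral of the harmonic extension, to the disc and to the half-plane respectively. Conformal invariance under $x=\sqrt A\tan(\theta/2)$ gives
\[
Q_A(H)=\mathcal Q\big(H\circ s_A-H(A)\big),\qquad s_A(x)=\frac{x^2}{1+x^2/A}.
\]

Let $H(s)=g(s)-\log(\beta+s)$, where $\beta>0$ and $|g^{(i)}(s)|\le C(1+s)^{-1-i}$ for $i=0,1$. Put $G_A=g\circ s_A-g(A)$ and $G(x)=g(x^2)$. Since $|G_A'(x)|\le C|x|(1+x^2)^{-2}$, dominated convergence gives $G_A\to G$ in $H^1(\R)\cap L^1(\R)$. With $b^2=\beta A/(\beta+A)$, we have
\[
\log\frac{\beta+s_A(x)}{\beta+A}=\log\frac{x^2+b^2}{x^2+A},
\]
and the transform of this function is $2\pi(e^{-\sqrt A\xi}-e^{-b\xi})/\xi$. Therefore
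\[
Q_A(H)=\mathcal Q(G_A)+\frac12\big(\mathcal P_bG_A-\mathcal P_{\sqrt A}G_A\big)+\frac12\log\frac{(b+\sqrt A)^2}{4b\sqrt A}.
\]
Letting $A\to\infty$, we obtain
\begin{equation}\label{Rlim}
\mathcal R(H):=\lim_{A\to\infty}\Big(Q_A(H)-\frac14\log A\Big)=\mathcal Q(G)+\frac12\mathcal P_{\sqrt\beta}\,G-\frac14\log\beta-\log2 .
\end{equation}

We apply this to $h_\eta=h(\cdot+\eta)$ in two ways. First take $\beta=1$. The bounds on $g$ then hold uniformly for $0\le\eta\le1$. So $\mathcal R(h)$ exists, and $\mathcal R(h_\eta)\to\mathcal R(h)$ as $\eta\downarrow0$.

Next take $\beta=\eta>0$. Then $G(x)=\log(1-e^{-\eta-x^2})$ and $\hat G(\xi)=-\sqrt\pi\sum_{j\ge1}j^{-3/2}e^{-j\eta-\xi^2/(4j)}$. As $\eta\downarrow0$,
\[
\mathcal Q(G)=\frac1{4\pi}\sum_{l\ge1}\frac{e^{-l\eta}}l\sum_{j=1}^{l-1}\frac1{\sqrt{j(l-j)}}=\mathcal C-\log2-\frac14\log\eta+o(1),
\]
because the inner sum is $\pi+O(l^{-1/2})$. Since $G(x)=\log(x^2+\eta)+h(x^2+\eta)$ and $h(0)=0$, we also have $\mathcal P_{\sqrt\eta}\,G=\log(4\eta)+o(1)$. Substituting both into \eqref{Rlim} gives $\mathcal R(h)=\mathcal C-\log2$.
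\end{proof}

\end{document}
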